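\documentclass[twocolumn,pra]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Klein transparency of interacting spin-orbit coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Klein transmission of a spin-orbit coupled Bose-Einstein condensate (BEC) through a wide smooth barrier, for any interaction strength and with the quadratic kinetic term retained. The Gross-Pitaevskii equation is reduced to one delay equation with a proved error bound. We then prove that strong interactions lock a suitably chirped BEC to resonance. A symmetric barrier can thereby be made as nearly transparent as desired, with no resonance condition on its width, which is impossible for an ideal gas. For the nonlinear Dirac equation we also find the strong-coupling transmission of any nondegenerate packet explicitly.
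\end{abstract}
\maketitle

\section{Introduction}

Klein found in 1929 that a Dirac particle can enter a potential step far higher than its energy \cite{Klein}. Sauter then showed that the slope of the potential controls this Klein tunneling (KT). For rest energy $\gamma$, light speed $v$ and a uniform force $F$, its probability is $P=\exp(-\pi\gamma^2/\hbar vF)$ \cite{Sauter}.

KT has since been studied in graphene \cite{Young}, with trapped ions \cite{Gerritsma} and with a BEC in an optical lattice \cite{Salger}. Zhang, Xue, Yan, Wang and Zhu proposed observing macroscopic KT in a spin-orbit coupled BEC that obeys a nonlinear Dirac equation (NLDE) \cite{Zhang}. In their simulations the transmission oscillates with the width of a Gaussian barrier, and the oscillation survives a weak interaction and the quadratic kinetic term. They also found a wide barrier to be transparent for a BEC of negative energy, which never has to cross the gap.

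The linear problem is now well understood. The two slopes of a barrier act as the mirrors of a Fabry-P\'erot cavity, and semiclassical formulas for it are available \cite{Shytov,Reijnders,Perel}. Less is known with interactions. For a related cubic Schr\"odinger system with a small coupling constant, Hari proved the Landau-Zener formula for one passage, up to a time just after the crossing \cite{Hari}. In nonrelativistic double barriers, interactions suppress resonant transmission \cite{Paul,Manju}. Mamaev \emph{et al.} recently showed, by simulations and a single-mode model, that a chirp can compensate the mean-field shift and restore the resonances \cite{Mamaev}. The transmission then depends sharply on the incident velocity. In a single driven cavity mode, Kerr feedback is also known to oppose changes of detuning \cite{Soest}.

In this paper we treat KT through a wide barrier nonperturbatively in the interaction. We first prove that the condensate obeys transport equations joined by Sauter beam splitters, through any number of reflections. The resulting cavity equation is of the type introduced in optics by Ikeda and by Firth \cite{Ikeda,Firth}. It shows that no interaction can push the transmission below the single-atom minimum.

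Our main result is that interactions can make the barrier transparent in the Klein regime itself. The relative phase of the two waves arriving at the first slope obeys Adler's locking equation \cite{Adler}. We combine this feedback with a compensating chirp, the idea used in Ref.~\cite{Mamaev}. For a symmetric barrier and strong coupling, a packet lasting $M$ round trips then has transmission above $1-1/(MP)$ \emph{for every value of the cavity phase}. For an ideal gas, the average over that phase is only $P/(2-P)$.

Section II fixes the model, and Sec.~III gives the single-atom estimates that we need. Section IV derives the transmission for arbitrary interactions. Section V proves transparency and gives the general strong-coupling limit, and Sec.~VI discusses the range of validity. Two longer proofs are in the Appendixes.

\section{Nonlinear Dirac equation for a wide barrier}

In the waveguide of Ref.~\cite{Zhang} the mean-field Hamiltonian is
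\begin{equation*}
p_y^2/2m+v\sigma_yp_y+\gamma\sigma_z+V_b+g_{\rm 1D}\Psi^\dagger\Psi ,
\end{equation*}
where $\Psi$ has unit norm and $g_{\rm 1D}$ includes the atom number. Let $\sigma$ be the barrier width and $E_0$ the incident energy. We measure length, time and energy in units of $\sigma$, $\sigma/v$ and $|E_0|$. After a spin rotation,
\begin{equation}\label{GP}
\begin{split}
i\eps\partial_t\Psi&=H_0\Psi+\eps g|\Psi|^2\Psi,\\
H_0&=\tfrac12\beta p^2+\sigma_zp+\sqrt\eps\,\mu\sigma_x+V(x),
\end{split}
\end{equation}
with $p=-i\eps\partial_x$ and
\begin{equation*}
\eps=\frac{\hbar v}{|E_0|\sigma},\quad \beta=\frac{|E_0|}{mv^2},\quad
\mu^2=\frac{\gamma^2\sigma}{\hbar v|E_0|},\quad g=\frac{g_{\rm 1D}}{\hbar v}.
\end{equation*}
The incident energy is now $E=\pm1$. The NLDE is the case $\beta=0$. We allow any fixed $\beta\ge0$ and any real $g$.

We assume that $V$ is smooth and bounded, with bounded derivatives. The function $V-E$ has finitely many zeros $x_1<x_2<\cdots$, all simple, and stays away from zero at large $|x|$. We call these zeros crossings. The local speed and wave number are
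\begin{equation}
c=\sqrt{1+2\beta(E-V)},\qquad k=\frac{2(E-V)}{1+c}.
\end{equation}
We require $\inf c^2>0$, which is no restriction for the NLDE. At a crossing $c=1$, and the Sauter probability is
\begin{equation}
P_j=\exp\left[-\pi\mu^2/|V'(x_j)|\right].
\end{equation}

By a wide barrier we mean $\eps\to0$ at fixed $V$ and $\mu>0$. This is the scaling in which $P_j$ tends neither to $0$ nor to $1$.

\section{Klein tunneling of one atom}

The crossings cut the line into intervals $X_0,X_1,\ldots$, numbered from the left. Put
\begin{equation*}
K=(H_0-E)/\eps,\qquad \Pi=\beta p+\sigma_z .
\end{equation*}
The Cauchy data of a spinor $\phi$ at a point are $(\phi,\Pi\phi)$, or $\phi$ alone if $\beta=0$. Let $\omega(x)=\min\{1,\sqrt\eps/\min_j|x-x_j|\}$, with $\omega=\sqrt\eps$ if there is no crossing. We write $e_\pm$ for the eigenvectors of $\sigma_z$ and $\|\cdot\|$ for the $L^2$ norm.

\begin{lemma}\label{lin}
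The following hold for small $\eps$, with constants independent of $\eps$.

(a) On a bounded set, the Cauchy data of a solution of $K\phi=0$ are bounded by a constant times their size at any one point. For every $f$ in the domain of $K$,
\begin{equation}\label{sob}
\|f\|_\infty\le C(\|f\|+\|Kf\|).
\end{equation}

(b) There are solutions $\phi_j^\pm$ of $K\phi=0$ and a real phase $\Theta(x)$ such that, on bounded parts of $X_j$,
\begin{equation*}
\phi_j^\pm=\frac{e^{\pm i\Theta}}{\sqrt c}\,e_\pm+O(\omega),\quad
\Pi\phi_j^\pm=\pm c\phi_j^\pm+O(\omega).
\end{equation*}

(c) There are matrices $U_j\in SU(1,1)$, with $|(U_j)_{11}|^{-2}=P_j$, such that
\begin{equation*}
(\phi_{j-1}^+,\phi_{j-1}^-)=(\phi_j^+,\phi_j^-)\,U_j+O(\eps^{1/4})
\end{equation*}
holds for the Cauchy data at $x_j$.
\end{lemma}

The proof is in Appendix A. Parts (b) and (c) are the familiar picture of Refs.~\cite{Shytov,Reijnders}, with error terms and with $\beta\ge0$. Each crossing is a lossless beam splitter of transmission $P_j$, whose phases depend on $\eps$. The inequality (\ref{sob}) loses no power of $\eps$, although the wavelength is of order $\eps$. This is what allows us to follow the nonlinear problem through repeated crossings.

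\section{Klein tunneling of interacting condensates}

Let $q=\int_{x_1}^x dx/c$ be the travel time from the first crossing, or from any fixed point if there is none. We start from
\begin{equation}\label{init}
\Psi(x,0)=\alpha(-q)\,e^{igh(-q)}\,\phi_0^+(x).
\end{equation}
The smooth profile $\alpha(t)$ is positive on $(t_0,t_1)$ and zero elsewhere, with $0<t_0<t_1<\infty$ and $\int\alpha^2dt=1$. The smooth real function $h$ is an optional chirp. The norm of (\ref{init}) is $1+O(\sqrt\eps)$. If $V=0$ on the initial cloud, $\phi_0^+$ can be taken to be the plane wave of energy $E$ there.

Define right- and left-moving amplitudes on each $X_j$ by
\begin{equation}\label{tr}
\begin{split}
i(\partial_t+c\,\partial_x)R&=\frac gc\,(|R|^2+|L|^2)R,\\
i(\partial_t-c\,\partial_x)L&=\frac gc\,(|R|^2+|L|^2)L .
\end{split}
\end{equation}
Initially $R=\alpha(-q)e^{igh(-q)}$ and $L=0$. The column $(R,L)^T$ just to the right of $x_j$ equals $U_j$ times its value just to the left.

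\begin{theorem}\label{red}
For each $\tau>0$ there is a constant $C$, independent of $g$ and $\eps$, such that the solution of Eqs.~(\ref{GP}) and (\ref{init}) exists for $0\le t\le\tau$ and satisfies
\begin{equation}\label{err}
\left\|\Psi-\frac{e^{-iEt/\eps}}{\sqrt c}\binom{Re^{i\Theta}}{Le^{-i\Theta}}\right\|\le Ce^{C|g|}\eps^{1/4},
\end{equation}
provided that the right side is at most $1$.
\end{theorem}

\begin{proof}
Write $\cE$ for any bound of the form $Ce^{C|g|}$.

In Eq.~(\ref{tr}), $|R|$ and $|L|$ are constant along characteristics. A crossing conserves the total flux, and a wave needs a fixed time to go from one crossing to the next. Hence $R$ and $L$ are bounded on $[0,\tau]$, independently of $g$ and of the phases of $U_j$. Picard iteration about the flow with $g=0$ gives a unique solution, supported in a fixed bounded set.

The initial data vanish near the crossings. Each time derivative of $(R,L)$ therefore obeys the same matching conditions. It also obeys a linear equation with coefficients $O(|g|)$ and sources made of lower derivatives. By Gronwall's inequality it is bounded by $\cE$. Equation (\ref{tr}) gives the same bound for the $x$ derivatives on each $X_j$.

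Set $\Phi_a=R\phi_j^++L\phi_j^-$ on $X_j$. By Lemma \ref{lin}(c), the Cauchy data of $\Phi_a$ jump by at most $\cE\eps^{1/4}$ at $x_j$. To the right of $x_j$ we subtract the solution of $K\phi=0$ that has this jump as its Cauchy data, multiplied by a fixed smooth cutoff equal to $1$ near $x_j$. The corrected $\Phi_a$ lies in the domain of $K$, and it equals (\ref{init}) at $t=0$. Moreover $\|\Phi_a\|_\infty\le C$ and $\|\partial_t\Phi_a\|_\infty\le\cE$.

If $K\phi=0$ and $f$ is a scalar function, then
\begin{equation*}
K(f\phi)=-if_x\Pi\phi-\tfrac12\beta\eps f_{xx}\phi .
\end{equation*}
Since $e_+$ and $e_-$ are orthogonal, the leading part of $|\Phi_a|^2$ is $(|R|^2+|L|^2)/c$. By Lemma \ref{lin}(b), Eq.~(\ref{tr}) thus cancels the leading terms of
\begin{equation*}
r=i\partial_t\Phi_a-K\Phi_a-g|\Phi_a|^2\Phi_a .
\end{equation*}
The remaining terms, including the cutoff corrections, give $|r|+|\partial_tr|\le\cE(\omega+\eps^{1/4})$ on a fixed bounded set, and $r=0$ elsewhere. On that set $\int\omega^2dx=O(\sqrt\eps)$, so $\|r\|+\|\partial_tr\|\le\cE\eps^{1/4}$.

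The domain of $K$ is the algebra $H^1$ or $H^2$, so Eq.~(\ref{GP}) has a local solution in it. Let $f=e^{iEt/\eps}\Psi-\Phi_a$. As long as $\|f\|_\infty\le1$, the unitarity of $e^{-iKt}$ gives, in integrated form,
\begin{align*}
\tfrac{d}{dt}\|f\|&\le C|g|\,\|f\|+\|r\|,\\
\tfrac{d}{dt}\|\partial_tf\|&\le C|g|\,\|\partial_tf\|+\cE\|f\|+\|\partial_tr\| .
\end{align*}
Initially $f=0$ and $\|\partial_tf\|=\|r\|$. Applying Gronwall's inequality to the first line and then to the second, we get $\|f\|+\|\partial_tf\|\le\cE\eps^{1/4}$. The equation for $f$ then yields
\begin{equation*}
\|Kf\|\le\|\partial_tf\|+C|g|\,\|f\|+\|r\|\le\cE\eps^{1/4}.
\end{equation*}
By (\ref{sob}), $\|f\|_\infty\le\cE\eps^{1/4}$. This is below $1/2$ if the constant in the theorem is large enough. The solution and the estimates therefore continue to $t=\tau$, and Lemma \ref{lin}(b) gives (\ref{err}).
\end{proof}

Let $T$ be the time integral of $|R|^2$ at a point to the right of all crossings and of the initial cloud. With no crossing, $T=1$ for every $g$. This proves the negative-energy transparency of Ref.~\cite{Zhang} in the present limit, now with interactions. For a step with one crossing, $T=P_1$ for every $g$.

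From now on we consider a barrier with two crossings, such as a Gaussian higher than $E=1$. Define
\begin{equation*}
\ell=2\int_{x_1}^{x_2}\frac{dx}{c},\quad Q=1-P_2,\quad \rho=\sqrt{(1-P_1)Q}.
\end{equation*}
Thus $\ell$ is the round-trip time. The product of the two inner reflection amplitudes is $\rho e^{i\theta}$. The cavity phase $\theta$ runs through a period when the width changes by about a wavelength, and it causes the oscillations seen in Ref.~\cite{Zhang}. Our results will be uniform in $\theta$.

We write $f_-(t)=f(t-\ell)$, $A=\alpha^2$ and $\nu(q)=1/c$, and use $*$ for convolution in time. Let $I(t)=|R(x_1^+,t)|^2$. Flux conservation shows that the flux leaving $x_1$ to the left is $A+QI_--I$. Integrating Eq.~(\ref{tr}) along the incoming characteristic gives $R(x_1^-,t)=\alpha e^{i\lambda}$, where
\begin{equation}\label{lam}
\begin{split}
\lambda&=g\,[\tilde h+G_1*(I-QI_-)],\\
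\tilde h&=h-A\int_{-t}^0\nu\,dq-G_1*A .
\end{split}
\end{equation}
Here $G_1(s)=\nu(-s/2)/2$ for $s>0$, and $G_1=0$ for $s<0$.

Now follow the wave that leaves $x_1$ at time $t-\ell$ and returns at time $t$. At position $q$ it meets the flux $QI(t-2\ell+2q)$ on the way out and $I(t-2q)$ on the way back. Its mean-field phase is therefore $-g(\kappa I_-+G_2*I)$, with
\begin{align*}
\kappa&=(1+Q)\int_0^{\ell/2}\nu\,dq,\\
G_2(s)&=\tfrac12\nu(s/2)\,1_{(0,\ell)}+\tfrac12Q\,\nu(\ell-s/2)\,1_{(\ell,2\ell)} .
\end{align*}
Up to a constant phase, put $R(x_1^+,t)=z(t)e^{i\lambda}$. Adding the transmitted and returning waves gives the closed equations
\begin{align}
z&=\sqrt{P_1}\,\alpha+\rho\,e^{i\psi}z_-,\qquad I=|z|^2,\label{z}\\
\psi&=\theta-g\,[\kappa I_-+G*I+\tilde h-\tilde h_-],\label{psi}\\
T&=P_2\int I\,dt,\label{T}
\end{align}
where $z=0$ before $t_0$ and
\begin{equation*}
G=G_2(s)+G_1(s)-(1+Q)G_1(s-\ell)+QG_1(s-2\ell).
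\end{equation*}

Because $\nu=1$ at both crossings, $G$ jumps by $+1$ at $s=0$ and by $-1$ at $s=\ell$, and is continuous elsewhere. Hence
\begin{equation}\label{Gp}
(G*I)'=I-I_-+G'*I,
\end{equation}
where the ordinary derivative $G'$ is bounded and piecewise smooth, with breaks at $0,\ell,2\ell$. For the NLDE, $G=1_{(0,\ell)}$ and $G'=0$.

Equation (\ref{z}) gives $|z|\le\max\alpha/(1-\rho)$, and $I=\rho^2I_-$ after $t_1$. By Theorem \ref{red}, the fraction $T_\eps(\tau)$ of atoms found beyond the barrier at time $\tau$ obeys
\begin{equation}\label{meas}
|T_\eps(\tau)-T|\le Ce^{C|g|}\eps^{1/4}+C'\rho^{2\tau/\ell},
\end{equation}
with $C'$ independent of $\tau$, $g$ and $\eps$.

\begin{corollary}
For every $g$, $h$ and $\theta$,
\begin{equation}\label{bounds}
\frac{P_1P_2}{(1+\rho)^2}\le T\le\frac{P_1P_2}{(1-\rho)^2}.
\end{equation}
If $t_1-t_0\le\ell$, then $T=T_{\rm inc}\equiv P_1P_2/(1-\rho^2)$.
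\end{corollary}

\begin{proof}
Since $\|e^{i\psi}z_-\|=\|z\|$, Eq.~(\ref{z}) gives $(1-\rho)\|z\|\le\sqrt{P_1}\le(1+\rho)\|z\|$. For the short packet $\alpha z_-=0$, so $\|z\|^2=P_1+\rho^2\|z\|^2$.
\end{proof}

For comparison, take an ideal gas with any normalized complex incident amplitude $a(t)$. Then $z=\sqrt{P_1}\sum_{n\ge0}(\rho e^{i\theta})^na(t-n\ell)$, and its transmission $T_0$ satisfies
\begin{equation}\label{T0}
\frac{T_0(\theta)}{T_{\rm inc}}=1+2\,{\rm Re}\sum_{n\ge1}(\rho e^{i\theta})^n\!\int a^*(t)\,a(t-n\ell)\,dt .
\end{equation}
This depends only on the energy distribution of the packet. In contrast to the interpretation in Ref.~\cite{Zhang}, a noninteracting BEC therefore transmits exactly like an incoherent ensemble with that distribution. Furthermore, the average of $T_0$ over $\theta$ is $T_{\rm inc}$. No packet or mixture of packets of independent atoms can exceed $T_{\rm inc}$ at all cavity phases.

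\section{Klein transparency by phase locking}

An interacting condensate escapes this limit.

\begin{theorem}\label{lock}
Let $\beta\ge0$, let $t_1-t_0\le M\ell$ with an integer $M\ge2$, and fix $0<\hat\theta<\pi/M$. Define
\begin{equation*}
\hat z(t)=\sqrt{P_1}\sum_{n\ge0}(\rho e^{i\hat\theta})^n\alpha(t-n\ell),\qquad \hat I=|\hat z|^2 .
\end{equation*}
Choose the chirp $h$ through Eq.~(\ref{lam}) so that
\begin{equation}\label{chirp}
\tilde h(t)=-\sum_{n\ge0}(\kappa\hat I_-+G*\hat I)(t-n\ell).
\end{equation}
Then
\begin{equation}
\lim_{|g|\to\infty}\ \sup_\theta\,|T-T_0(\hat\theta)|=0,
\end{equation}
where $T_0$ is given by Eq.~(\ref{T0}) with $a=\alpha$.
\end{theorem}

The sums are locally finite, so $h$ is smooth. It depends on neither $g$ nor $\theta$. The condensate is transmitted as if the cavity had the chosen phase $\hat\theta$, whatever its true phase.

The mechanism is seen by setting $\chi=\psi+\arg z_-$ where $z_-\ne0$. Equation (\ref{z}) becomes
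\begin{equation}\label{IB}
\begin{gathered}
I=\bar I+B\cos\chi,\\
\bar I=P_1A+\rho^2I_-,\qquad B=2\rho\sqrt{P_1AI_-}.
\end{gathered}
\end{equation}
Differentiating Eq.~(\ref{psi}) with the help of (\ref{Gp}) gives Adler's equation,
\begin{equation}\label{adler}
\chi'=g\,(w-B\cos\chi),
\end{equation}
with
\begin{equation}\label{w}
w=I_--\kappa I_-'-\tilde h'+\tilde h_-'-\bar I-G'*I+\frac{(\arg z_-)'}{g}.
\end{equation}
The phase $\chi$ decides how the atoms leaving the first crossing divide between its two sides. Their mean field in turn shifts the relative frequency of the two arriving waves. The constant $\theta$ has dropped out of Eq.~(\ref{adler}).

Complex conjugation of Eqs.~(\ref{z}) and (\ref{psi}) reverses $g$ and $\theta$ and preserves $I$. It therefore suffices to study sequences with $g\to+\infty$ and arbitrary $\theta$. We say that a sequence converges smoothly if it converges locally uniformly with all derivatives.

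\begin{lemma}\label{adl}
Let $\Delta\subset(t_0+\ell,t_1)$ be an open interval. Suppose that $z$ converges smoothly on $\Delta-\ell$ and $\Delta-2\ell$, and that $w$ converges locally uniformly on $\Delta$. If the limits obey $|w|<B$ on $\Delta$, then along a subsequence $z$ converges smoothly on $\Delta$ minus at most one point, and $B\cos\chi-w\to0$ there.
\end{lemma}

\begin{proof}
The derivative of $G'*I$ is a linear combination of $I(t)$, $I(t-\ell)$ and $I(t-2\ell)$, plus a convolution of the same kind. It is bounded, so the limit of $w$ is locally Lipschitz. So are the limiting roots $\chi=\pm\arccos(w/B)$. Modulo $2\pi$, the positive root repels and the negative root attracts.

Work on a compact subinterval, and take tubes of small width $\delta$ around the roots. For large $g$, outside the tubes $\chi$ moves toward the attracting root with speed at least $g/C_\delta$. It thus leaves the repelling tube at most once, enters the attracting tube within a time $O(C_\delta/g)$, and stays there. The exit times for two values of $\delta$ differ by $O(1/g)$. Along a subsequence on which they converge, $e^{i\chi}$ converges locally uniformly to a root, away from their limit. Exhausting $\Delta$ by compact subintervals leaves at most one such point.

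Away from it we bound the derivatives by induction. Suppose that $\chi',\ldots,\chi^{(j-1)}$ are locally bounded. By the formula for $(G'*I)'$, so are the derivatives of $w$ up to order $j$. Equation (\ref{adler}) shows that $y=\chi^{(j)}$ satisfies
\begin{equation*}
y=O(g),\qquad y'=gB\sin\chi\;y+O(g).
\end{equation*}
Locally $B\sin\chi$ has one sign and is bounded away from zero. Integrate over a fixed short distance, forward if the sign is negative and backward if it is positive. This gives $|y|\le C+Cge^{-g/C}$. The Arzel\`a-Ascoli theorem now gives smooth convergence of $z=\sqrt{P_1}\alpha+\rho|z_-|e^{i\chi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lock}]
For $t_0+\ell<t<t_1$, the number $e^{i\hat\theta}\hat z_-$ is a nonzero combination of $e^{i\hat\theta},\ldots,e^{iM\hat\theta}$ with nonnegative coefficients. Its argument $\hat\chi$ lies in $[\hat\theta,M\hat\theta]\subset(0,\pi)$. Hence $|\cos\hat\chi|\le1-\eta$ for some fixed $\eta\in(0,1)$. Equation (\ref{IB}) holds for the hatted quantities, with $\hat B>0$.

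Take any sequence with $g\to+\infty$. Since $I$ is bounded, we may pass to a subsequence on which it has a weak-$*$ limit $J$. The functions $G'*(I-\hat I)$ are equicontinuous, so they converge locally uniformly to
\begin{equation*}
u=G'*(J-\hat I).
\end{equation*}
Call $(t_0+n\ell,t_0+(n+1)\ell)$ pass $n$. We prove two statements by induction on $n$. First, $J=\hat I$ on pass $n$. Second, along a further subsequence, $z$ converges smoothly on the part of that pass before $t_1$, outside a finite set.

On pass $0$ we have $z=\hat z$. After $t_1$, both $J$ and $\hat I$ are multiplied by $\rho^2$ from one pass to the next. It remains to treat $t<t_1$ on a pass $n\ge1$, away from the translates of earlier exceptional points.

Equation (\ref{chirp}) gives $\tilde h-\tilde h_-=-\kappa\hat I_--G*\hat I$. Inserting this in Eq.~(\ref{w}) and using the induction hypothesis, we find
\begin{equation*}
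B\to\hat B,\qquad w\to\hat B\cos\hat\chi-u
\end{equation*}
locally uniformly. Where $|u|<\eta\hat B$, Lemma \ref{adl} applies and gives $J-\hat I=-u$. Elsewhere Eq.~(\ref{IB}) gives $|J-\hat I|\le2\hat B\le2|u|/\eta$. Therefore, almost everywhere up to the end of the pass,
\begin{equation*}
|J-\hat I|(t)\le\frac{2\|G'\|_\infty}{\eta}\int_{t_0}^t|J-\hat I|\,dt' .
\end{equation*}
Gronwall's inequality gives $J=\hat I$, and so $u=0$. Lemma \ref{adl} now applies on each of the finitely many intervals between exceptional points. This completes the induction.

The geometric decay after $t_1$ turns weak convergence into $T\to P_2\int\hat I\,dt=T_0(\hat\theta)$. Every sequence $(g,\theta)$ has a subsequence with this limit, so the convergence is uniform in $\theta$.
\end{proof}

\begin{corollary}\label{transp}
Let $P_1=P_2=P$, as for a Gaussian barrier, and let $M\ge2$. There are a profile $\alpha$ of duration $M\ell$, a chirp $h$, and numbers $g_0$ and $\tau$ such that the solution of Eq.~(\ref{GP}) has
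\begin{equation}
T_\eps(\tau)>1-\frac1{MP}
\end{equation}
for every $|g|\ge g_0$ and all $\eps<\eps_0(g)$.
\end{corollary}

\begin{proof}
Here $\rho=1-P$ and $T_{\rm inc}=P/(2-P)$. For a flat profile, the overlaps in Eq.~(\ref{T0}) are at least $1-n/M$. Summing the series gives
\begin{equation*}
T_0(0)\ge1-\frac{2(1-P)}{MP(2-P)}>1-\frac1{MP}.
\end{equation*}
The strict inequality survives a slight smoothing of the profile and a small $\hat\theta>0$. Now apply Theorem \ref{lock} and Eq.~(\ref{meas}).
\end{proof}

For an asymmetric barrier the same construction approaches the upper bound in (\ref{bounds}) as $M\to\infty$, so it is asymptotically optimal at every $\theta$. Short packets already gain. For a symmetric barrier and $M=2$ the flat profile gives $T_0(0)=P$, which is nearly twice $T_{\rm inc}$ when $P$ is small.

For the NLDE we can also find the strong-coupling limit without a special chirp. We define a function $J$ along each sequence of times $t,t+\ell,t+2\ell,\ldots$, starting from $J=P_1A$ on pass $0$. On later passes, compute $\bar I$ and $B$ from Eq.~(\ref{IB}) with $J_-$ in place of $I_-$, and put
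\begin{equation*}
w=J_--\kappa J_-'-\tilde h'+\tilde h_-'-\bar I .
\end{equation*}
The sequence is \emph{locked} as long as $|w|<B$. It is \emph{running} at the first pass with $|w|>B$, and \emph{dephased} on all passes after that. Set
\begin{equation}\label{J}
J=\bar I+\begin{cases}
w&\text{locked},\\
w-{\rm sgn}(w)\sqrt{w^2-B^2}&\text{running},\\
0&\text{dephased},
\end{cases}
\end{equation}
and $J=\bar I$ after $t_1$. We call the packet nondegenerate if the sequences that meet $|w|=B$, before $t_1$ and before a running pass, have measure zero.

\begin{theorem}\label{strong}
Let $\beta=0$. For every nondegenerate packet $(\alpha,h)$,
\begin{equation*}
\lim_{|g|\to\infty}T=P_2\int J\,dt
\end{equation*}
uniformly in $\theta$.
\end{theorem}

The proof is in Appendix B. Reference \cite{Zhang} found a slight smoothing of the oscillations at weak coupling. At strong coupling of either sign they disappear completely. The limit differs from $T_{\rm inc}$ only through the locked and running passes.

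\section{Discussion and conclusion}

Two limitations should be stated. (i) The results are asymptotic. Theorem \ref{red} covers every fixed $g$, and it allows $|g|$ to grow as a small multiple of $\ln(1/\eps)$. The strong-coupling limits must be taken within this range. We have not evaluated $C$ or $g_0$. The parameters of Ref.~\cite{Zhang}, with $\sigma=5\,\mu$m, correspond to $\eps\approx0.3$ and $g\approx0.5$, and we make no quantitative claim for them. (ii) As in that work, we use mean-field theory with a spin-independent interaction. Because Eq.~(\ref{w}) contains $I_-'$, we expect rapid density noise to be amplified from pass to pass. Packets with small $M$ are thus the natural first test.

We have derived the macroscopic KT of an interacting spin-orbit coupled BEC through a wide barrier, with a controlled error and without the Dirac approximation. The transmission always lies between the single-atom extremes. With strong interactions and the chirp (\ref{chirp}), a long packet approaches the upper extreme at every cavity phase. Since no ideal gas can do so, this transparency is a collective signature of KT.

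\appendix

\section{Proof of Lemma \ref{lin}}

\emph{First-order form.} Let $K\phi=f$ and first take $\beta>0$. For spin $s=\pm$ and direction $d=\pm$, set
\begin{equation*}
Y_{sd}=\tfrac12\left[\sqrt c\,\phi_s+d\,(\Pi\phi)_s/\sqrt c\,\right],\quad k_{sd}=\frac{dc-s}{\beta}.
\end{equation*}
The equation reads $\Pi^2\phi=c^2\phi-2\beta(\sqrt\eps\mu\sigma_x\phi-\eps f)$. It is equivalent to
\begin{multline}\label{Y}
Y_{sd}'=\frac{ik_{sd}}{\eps}Y_{sd}-\frac{id\mu}{c\sqrt\eps}(Y_{-s,+}+Y_{-s,-})\\
+\frac{c'}{2c}Y_{s,-d}+\frac{id}{\sqrt c}f_s .
\end{multline}
We call $(+,+)$ and $(-,-)$ the near modes. Their wave numbers are $k$ and $-k$. Every other pair of wave numbers is uniformly separated.

Write the matrix in (\ref{Y}) as $i\mathsf K/\eps+\mathsf B/\sqrt\eps+\mathsf C$, with $\mathsf K={\rm diag}(k_{sd})$. Let $\mathsf B_0$ be the part of $\mathsf B$ that couples the two near modes. Substitute $Y=(1+\sqrt\eps S_1+\eps S_2)Z$, where
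\begin{align*}
i[\mathsf K,S_1]&=\mathsf B_0-\mathsf B,\\
i[\mathsf K,S_2]&=\mathsf D-(\mathsf BS_1-S_1\mathsf B_0+\mathsf C),
\end{align*}
and $\mathsf D$ is the diagonal part of the last bracket. Both $\mathsf B$ and $S_1$ flip the spin, so this bracket conserves it and does not couple the near modes. Hence both equations have smooth bounded solutions.

The new matrix is $i\mathsf K/\eps+\mathsf B_0/\sqrt\eps+\mathsf D+O(\sqrt\eps)$. The entries $\mathsf D_{aa}=i\sum_b\mathsf B_{ab}(\mathsf B-\mathsf B_0)_{ba}/(k_b-k_a)$ are imaginary. Without the remainder, the other two modes only acquire phases, and the near modes obey
\begin{equation}\label{two}
Z'=\left[i\left(\frac k\eps-\frac{\beta\mu^2}{2c^2}\right)\sigma_z+\frac{\mu}{c\sqrt\eps}\,\sigma_y\right]Z .
\end{equation}
For $\beta=0$ this is the exact homogeneous equation for $Y=Z=\phi$. Its propagator lies in $SU(1,1)$.

\emph{Away from a crossing.} Where $|k|\ge C\sqrt\eps$ with $C$ large, put $Z=[1+\sqrt\eps\mu\sigma_x/(2ck)]W$. Using $c=1+\beta k$, we obtain
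\begin{equation}\label{outer}
W'=\left[i\Theta'\sigma_z+O(\sqrt\eps/k^2)\right]W,\quad
\Theta'=\frac k\eps-\frac{\mu^2}{2ck}.
\end{equation}
The zeros of $k$ are simple, so the remainder has a bounded integral over this part of any unit interval. The omitted layers have width $O(\sqrt\eps)$, and there the matrix in (\ref{two}) is $O(\eps^{-1/2})$. The propagator of (\ref{two}) is therefore uniformly bounded over unit intervals. By Duhamel's formula, the $O(\sqrt\eps)$ remainder dropped above changes propagators on bounded intervals by $O(\sqrt\eps)$. This proves the first claim of (a).

Variation of constants, averaged over the starting point in a unit interval, now gives $\|Y\|_\infty\le C(\|Y\|+\|f\|)$. For $\beta>0$, the scalar product of $\eps K\phi=\eps f$ with $\phi$ gives $\|p\phi\|\le C(\|\phi\|+\eps\|f\|)$. Thus $\|Y\|\le C(\|\phi\|+\|f\|)$ for all $\beta\ge0$, which proves (\ref{sob}).

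Fix a point $y_j\in X_j$ and set $\Theta(y_j)=0$. Let $\phi_j^\pm$ be the solutions for which $Z(y_j)$ is a unit near-mode vector. The remainder in (\ref{outer}), integrated from $y_j$ to $x$, is $O(\omega(x))$. This gives (b) outside the layers, and boundedness gives it inside them.

Changing the data at $y_0$ by $O(\sqrt\eps)$ affects none of our estimates. If $V=0$ on the initial cloud, we may thus place $y_0$ there and use the exact plane wave.

\emph{At a crossing.} Define a smooth increasing coordinate $\xi$ by $\xi^2/2=|\int_{x_j}^xk\,dx|$. The matrix in (\ref{two}) becomes
\begin{equation*}
\pm i\xi\sigma_z/\eps+b(\xi)\sigma_y/\sqrt\eps+O(1),\qquad b=\frac\mu c\frac{dx}{d\xi}.
\end{equation*}
Since $k'(x_j)=-V'(x_j)$, we have $b(0)^2=\mu^2/|V'(x_j)|$. The smooth substitution $1\pm\sqrt\eps\,[b(\xi)-b(0)]\sigma_x/(2\xi)$ replaces $b(\xi)$ by $b(0)$, at the cost of another $O(1)$ term. On $|\xi|\le\eps^{1/4}$ the $O(1)$ terms change the propagator by $O(\eps^{1/4})$.

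With $\zeta=\xi/\sqrt\eps$, what remains is
\begin{equation*}
\partial_\zeta W=[\pm i\zeta\sigma_z+b(0)\sigma_y]W .
\end{equation*}
This is the Dirac equation in a uniform field. Its transmission probability over the whole line is $e^{-\pi b(0)^2}=P_j$ \cite{Sauter}. The substitution leading to (\ref{outer}) shows that its propagators on $|\zeta|\ge\eps^{-1/4}$ are diagonal and unitary up to $O(\eps^{1/4})$. The same holds for (\ref{two}) between $|\xi|=\eps^{1/4}$ and the points $y_{j-1}$, $y_j$.

The propagator of (\ref{two}) from $y_{j-1}$ to $y_j$ therefore has diagonal entries of modulus $P_j^{-1/2}+O(\eps^{1/4})$. Since $P_j<1$, adjusting the moduli of its entries by $O(\eps^{1/4})$ within $SU(1,1)$ gives $U_j$. This proves (c).

\section{Proof of Theorem \ref{strong}}

Almost every point of pass $0$ has a neighborhood on which the sequence of cases in (\ref{J}) is constant. It suffices to show that, on the translates of such a neighborhood, every sequence with $g\to+\infty$ has a subsequence along which $I\to J$ weakly. Boundedness and the decay after $t_1$ then give the theorem. We work on compact subintervals that avoid the finitely many exceptional points of Lemma \ref{adl}.

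\emph{Locked passes.} Here Lemma \ref{adl} gives smooth convergence to $J=\bar I+w$. Since $J>\bar I-B\ge0$, the limit of $z$ does not vanish, and the argument can be repeated on the next pass.

\emph{Running pass.} The coefficients of Eq.~(\ref{adler}) converge smoothly and $|w|>B$. Thus $\chi$ is monotone, with speed of order $g$. Dividing the interval into short pieces on which $w$ and $B$ are nearly constant, we see that $\chi$ modulo $2\pi$ has the limiting density
\begin{equation*}
\frac{\sqrt{w^2-B^2}}{2\pi\,|w-B\cos\chi|}.
\end{equation*}
The mean of $B\cos\chi$ in this density is the second line of (\ref{J}).

Call a sequence of functions \emph{rarely small} if the measure of the set where its modulus is below $\delta$ tends to zero when first $g\to\infty$ and then $\delta\to0$. The density above is bounded, so $\sin\chi$ is rarely small. Also $|z|\ge\rho|z_-\sin\chi|$ and $I'=-B\chi'\sin\chi+O(1)$. On the running pass we therefore have, with $\Lambda=g$,
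\begin{equation}\label{hyp}
\begin{gathered}
z'=O(\Lambda),\qquad z''=O(\Lambda^2),\\
z\ \text{and}\ I'/\Lambda\ \text{are rarely small}.
\end{gathered}
\end{equation}

\emph{Dephased passes.} Suppose that (\ref{hyp}) holds on the preceding pass with some $\Lambda\ge g$, and that $t<t_1$. Equations (\ref{z}), (\ref{psi}) and (\ref{Gp}) give in turn
\begin{gather*}
\psi'=-g\kappa I_-'+O(g),\qquad z'=O(g\Lambda),\\
\psi''=O(g\Lambda^2),\qquad z''=O(g^2\Lambda^2).
\end{gather*}
In particular $\psi'/(g\Lambda)$ is rarely small.

Let $F$ be a polynomial in $t$, $z_-$ and $z_-^*$, so that $F'=O(\Lambda)$, and let $n\ne0$ be an integer. In $\int Fe^{in\psi}dt$ insert a smooth cutoff that vanishes for $|\psi'|\le\delta g\Lambda$ and equals $1$ for $|\psi'|\ge2\delta g\Lambda$. One integration by parts bounds the resulting integral by $C/(\delta^2g)$. The discarded part tends to zero when first $g\to\infty$ and then $\delta\to0$. Hence $\int Fe^{in\psi}dt\to0$.

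By polynomial approximation, $e^{i\psi}$ becomes uniformly distributed and independent of $(t,z_-)$. The interference term in $I$ thus tends weakly to zero, which is the third line of (\ref{J}). It also follows that ${\rm Im}(z_-e^{i\psi})$ is rarely small. Since
\begin{gather*}
|z|\ge\rho\,|{\rm Im}(z_-e^{i\psi})|,\\
I'=-2\rho\sqrt{P_1}\,\alpha\,\psi'\,{\rm Im}(z_-e^{i\psi})+O(\Lambda),
\end{gather*}
property (\ref{hyp}) holds on the present pass with $g\Lambda$ in place of $\Lambda$. Induction covers all passes up to $t_1$, after which $I=\rho^2I_-$ exactly.

\end{document}
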